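\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dm}{\partial_\mu}
\allowdisplaybreaks

\title{Mean Field Type Control with Jump-diffusions:\\ Classical Solvability by a Convex Reduction}
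\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bensoussan, Huang, Tang and Yam showed that the value function of a mean field type control problem with jumps and a nonlinear drift is the unique classical solution of its HJB integro-partial differential equation. We give a short and self-contained proof of this theorem, with no maximum principle, no backward equation and no Jacobian flow. Once the drift and the controlled columns of the diffusion are taken as the control, the state equation is linear, and the hypotheses of the theorem make the cost strongly convex. The optimal control is then the minimizer of a convex functional on a Hilbert space, and the regularity of the value function follows from an implicit function argument. The proof needs fewer hypotheses than the original one, and it also gives a classical solution when the diffusion depends on the control.
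\end{abstract}

\section{Introduction}

In a mean field type control (MFTC) problem, the dynamics and the cost involve the law of the state. The value function is therefore defined on a space of probability measures, and so is its Hamilton--Jacobi--Bellman (HJB) equation. For the probabilistic theory, we refer to \cite{BLPR,CD15,CD18}; for Hilbert space methods, to \cite{BGY,BTY}; for first order problems with displacement convex data, to \cite{GM}; and for problems whose state solves a forward-backward system, to \cite{Huang}.

Jumps add an integral term to the HJB equation. It\^o's formula along the laws of a jump process is treated in \cite{GPW,Li,TTZ}, and \cite{Li} obtains classical solutions of the nonlocal equations attached to mean field backward equations. For the control problem with a nonlinear drift and a possibly degenerate diffusion, classical solvability is due to Bensoussan, Huang, Tang and Yam \cite{BHTY}. They prove necessary and sufficient maximum principles, solve the resulting forward-backward stochastic differential equations (FBSDEs) by continuation, and differentiate the solution by means of two further systems of FBSDEs. We know of no other proof of their theorem.

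The problem, for an initial time $t$ and an initial state $\xi$ of law $\mu$, is to minimize
\begin{equation}\label{problem}
\left\{\begin{aligned}
&J_{t,\xi}(v):=\E\Big[\int_t^T f(s,X_s,\mu_s,v_s)\,ds+g(X_T,\mu_T)\Big],\qquad \mu_s:=\law(X_s),\qquad X_t=\xi,\\
&dX_s=b(s,X_s,\mu_s,v_s)\,ds+\sigma(s,X_s,\mu_s,v_s)\,dB_s+\int_E\gamma(s,X_{s-},\mu_s,e)\,\mathring N(de,ds).
\end{aligned}\right.
\end{equation}
The HJB equation for the value function $V(t,\mu):=\inf_vJ_{t,\xi}(v)$ is
\begin{equation}\label{HJB}
\left\{\begin{aligned}
&\partial_tV(t,\mu)+\int_{\R^n}\inf_{v\in\R^d}\mathcal H\Big(t,x,\mu,v;\frac{dV}{d\nu}(t,\mu)\Big)\,\mu(dx)=0,\\
&V(T,\mu)=\int_{\R^n}g(x,\mu)\,\mu(dx),
\end{aligned}\right.
\end{equation}
where, for $k\in C^2(\R^n)$ and with the coefficients evaluated at $(t,x,\mu,v)$,
\[
\mathcal H(t,x,\mu,v;k):=f+b\cdot Dk(x)+\tfrac12\mathrm{Tr}\big[\sigma\sigma^\top D^2k(x)\big]+\int_E\big[k(x+\gamma)-k(x)-\gamma\cdot Dk(x)\big]\lambda(de).
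\]
The main theorem of \cite{BHTY}, Theorem 6.2 there, states that $V$ is the unique classical solution of \eqref{HJB} when $\sigma$ does not depend on the control. It is contained in Theorem~\ref{thm:main} below. We do not need the H\"older continuity in time assumed in \cite{BHTY}, nor the second order or mixed derivatives of the data in the measure. We also allow the control-dependent diffusions for which \cite{BHTY} solves the control problem only. For these, $V$ is again a classical solution, and it is unique among those whose linear functional derivative is convex.

The proof rests on one observation. The hypotheses make the map from the control to the drift onto, and likewise for each controlled column of $\sigma$. We take the values of these coefficients as the new control, and charge for them the least running cost that produces them. The state equation becomes linear, and a single Taylor expansion shows that the new cost is strongly convex (Proposition~\ref{prop:convex}). The nonlinearity of $b$ and $\sigma$ then disappears from the argument. Existence and uniqueness of the optimal control are immediate. Its continuity, and the second derivative of $\frac{dV}{d\nu}$, follow from the fact that the distance to the minimizer of a strongly convex functional is controlled by the gradient.

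Several ingredients have earlier sources. Eliminating the control in favour of the velocity goes back to Rockafellar \cite{Roc}, and to Bismut \cite{Bis} in stochastic control. The multiplier bound in Lemma~\ref{lem:fibre}(i) is the cone property of \cite{BWYY,BHTY}, and the quadratic form in Proposition~\ref{prop:convex} appears in the estimates of \cite{BHTY}. What we add is that these give a globally convex problem, from which the theorem can be read off. Convex minimization over a Hilbert space of controls is used in \cite{BGY,BTY}, and a single particle moving in a frozen mean field is used in \cite{BLPR,BHTY}. Lemma~\ref{lem:min} is a form of the classical sensitivity theorem for minimizers, see \cite{BS}. Perturbation on an event of small probability is a common way to pass from Hilbert space gradients to pointwise statements; see \cite[Chapter 5]{CD18} for results of this kind. The uniqueness proof is an ordering argument in the style of \cite{BB}. For linear-convex problems without mean field terms or jumps, Li and Yu \cite{LY} obtain classical solutions with a controlled diffusion, by differentiating the Hamiltonian system and using Malliavin calculus.

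Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:reduction} states the assumptions and carries out the reduction, and Section~\ref{sec:solve} solves the control problem. The regularity of $V$ is proved in Section~\ref{sec:reg}, and the main theorem in Section~\ref{sec:HJB}. Two routine lemmas of stochastic calculus are proved in Appendices~\ref{app:proj} and~\ref{app:ito}. No result of \cite{BHTY} is used.

\section{Preliminaries and problem formulation}\label{sec:prelim}

\subsection{Probability spaces and notations}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{0\le t\le T},\mathbb P)$ satisfying the usual conditions. It carries an $n$-dimensional Brownian motion $B$ and an independent Poisson random measure $N$, with mark space $E$, finite intensity $\lambda(de)\,dt$ and compensated measure $\mathring N$. Both are adapted, and their increments after $t$ are independent of $\F_t$. The field $\F_0$ is atomless, so that every law is that of some initial state. We write $L^2_{\F_t}$ for the square-integrable $\F_t$-measurable vectors, $\law(\xi)$ for the law of $\xi$, and $\|\xi\|_2$ for its norm. A tilde denotes an independent copy. Constants $C$ may change from line to line.

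We use two elementary facts about a functional $\sJ$ on a Hilbert space.
\begin{itemize}
\item[(F1)] If $\sJ(a')\ge\sJ(a)+\langle\Gamma(a),a'-a\rangle$ for all $a,a'$, with $\Gamma$ continuous, then $\sJ$ is convex and $C^1$, and $\nabla\sJ=\Gamma$. (Exchange $a$ and $a'$ to get the opposite bound.)
\item[(F2)] If $\sJ$ is $C^1$ and $\sJ-c\|\cdot\|^2$ is convex for some $c>0$, then $\sJ$ has a unique minimizer $\hat a$, and
\begin{equation}\label{residual}
2c\,\|a-\hat a\|\le\|\nabla\sJ(a)\|\qquad\text{for all }a.
\end{equation}
\end{itemize}

\subsection{Wasserstein space and derivatives of functionals}

Let $\Pt(\R^n)$ be the space of probability measures with a finite second moment, with the Wasserstein distance $W_2$. Put $|m|_p:=(\int|x|^p\,dm)^{1/p}$ and $\bar m:=\int x\,dm$. Linear or quadratic growth in a measure always refers to $|m|_2$. Every convergent sequence in $\Pt(\R^n)$ is the sequence of laws of a convergent sequence in $L^2_{\F_0}$.

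A linear functional derivative of $k:\Pt(\R^n)\to\R$ is a continuous function $\frac{dk}{d\nu}(m)(y)$, of quadratic growth in $y$ uniformly for bounded $|m|_2$, such that
\[
\lim_{\epsilon\downarrow0}\frac{k((1-\epsilon)m+\epsilon m')-k(m)}{\epsilon}=\int\frac{dk}{d\nu}(m)\,d(m'-m)\qquad\text{for all }m,m'.
\]
We abbreviate $\dm k:=D_y\frac{dk}{d\nu}$. If $\dm k$ is continuous with linear growth, then $\xi\mapsto k(\law(\xi))$ is $C^1$ on $L^2$, with gradient $\dm k(\law(\xi))(\xi)$; see \cite[Section 5.4]{CD18}.

\subsection{Problem formulation}

In \eqref{problem}, the state takes values in $\R^n$, $\xi\in L^2_{\F_t}$, and the controls are the square-integrable predictable processes with values in $\R^d$. The columns of $\sigma$ are $\sigma^1,\dots,\sigma^n$.

We call a continuous function $W$ on $[0,T]\times\Pt(\R^n)$ \emph{regular} if each $W(t,\cdot)$ has a linear functional derivative which is $C^2$ in $y$, and if the following two derivatives are continuous in $(t,\mu,y)$ and satisfy
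\begin{equation}\label{bounds}
\Big|D_y\frac{dW}{d\nu}(t,\mu)(y)\Big|\le C(1+|y|+|\mu|_2),\qquad\Big|D^2_y\frac{dW}{d\nu}(t,\mu)(y)\Big|\le C.
\end{equation}
A \emph{classical solution} is a regular function which has a continuous derivative $\partial_tW$ and satisfies \eqref{HJB} everywhere. The bounds \eqref{bounds} are those of \cite[Theorem 6.2]{BHTY}.

\section{Reduction to a convex problem}\label{sec:reduction}

\subsection{Assumptions}

The following assumptions are in force from now on. They are implied by Assumptions (A1)--(A4) of \cite{BHTY}, together with the condition on the constants in \cite[Theorem 3.7]{BHTY}, which is \eqref{condition} below.

\medskip\noindent\textbf{(H1)} There are a set $\I\subset\{0,\dots,n\}$ of $l+1$ indices, containing $0$, and a splitting $v=(v^j)_{j\in\I}$, such that $b=A^0(t,x,m,v^0)$ and $\sigma^j=A^j(t,x,m,v^j)$ for $j\in\I\setminus\{0\}$. The other coefficients are affine:
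\[
\sigma^j=\sigma^j_0(t)+\sigma^j_1(t)x+\sigma^j_2(t)\bar m\quad(j\notin\I),\qquad\gamma=\gamma_0(t,e)+\gamma_1(t,e)x+\gamma_2(t,e)\bar m,
\]
where the $\sigma^j_i$ are continuous, and the $\gamma_i$ are continuous from $[0,T]$ to $L^2(\lambda)$. Each $A^j$ is continuous with linear growth. Its derivatives $A^j_x$, $A^j_{v^j}$, $\dm A^j$ are continuous and bounded by $L$, and $A^j_{v^j}(A^j_{v^j})^\top\ge\lambda_0I_n$ with $\lambda_0>0$. Put
\[
w^j:=1+|x|+|m|_1+|v^j|.
\]
For $\theta=(t,x,m,v)$, $\theta'=(t,x',m',v')$ and $\delta:=|x'-x|+W_2(m,m')$,
\begin{equation}\label{lip}
\begin{aligned}
w^j\,|A^j_x(\theta')-A^j_x(\theta)|&\le L_0\delta+L_1|v'^j-v^j|,\\
w^j\,|\dm A^j(\theta')(y')-\dm A^j(\theta)(y)|&\le L_0(\delta+|y'-y|)+L_1|v'^j-v^j|,\\
w^j\,|A^j_{v^j}(\theta')-A^j_{v^j}(\theta)|&\le L_1\delta+L_2|v'^j-v^j|.
\end{aligned}
\end{equation}

\noindent\textbf{(H2)} The functions $f$ and $g$ are continuous with quadratic growth. The derivatives $f_x$, $f_v$, $\dm f$, $g_x$, $\dm g$ have linear growth and are Lipschitz in $(x,m,v,y)$, uniformly in $t$. Moreover $|f_{v^j}|\le Lw^j$.

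\medskip\noindent\textbf{(H3)} For $\theta=(t,x,\law(\xi),v)$ and $\theta'=(t,x',\law(\xi'),v')$,
\begin{align*}
f(\theta')-f(\theta)\ge{}&f_x(\theta)\cdot(x'-x)+f_v(\theta)\cdot(v'-v)+\E\big[\dm f(\theta)(\xi)\cdot(\xi'-\xi)\big]\\
&+\lambda_v|v'-v|^2+\lambda_x|x'-x|^2+\lambda_m\|\xi'-\xi\|_2^2,
\end{align*}
and $g$ satisfies the same inequality without the terms in $v$ and without the second line. With $\kappa:=L^2/\lambda_0$,
\begin{equation}\label{condition}
2\lambda_v>\kappa L_2,\qquad(2\lambda_v-\kappa L_2)\big(2\lambda_x+2\lambda_m-5(l+1)\kappa L_0\big)>4(l+1)\kappa^2L_1^2.
\end{equation}

The case $l=0$ is that of an uncontrolled diffusion. Under (H2), the derivatives of $f$ are continuous in $t$ as well, being locally uniform limits of difference quotients of $f$.

Two conventions of \cite{BHTY} have been made precise here. Continuity of $\gamma$ is understood in $L^2(\lambda)$, and linear functional derivatives are required to grow quadratically rather than to be square-integrable. The theorem needs both readings. Indeed, for $n=1$, $b=v$, $\sigma=0$, $\gamma=\gamma_0$, $f=x^2+v^2$ and $g=x^2$, one has $V(t,\mu)=|\mu|_2^2+\int_t^T\|\gamma_0(s)\|^2_{L^2(\lambda)}ds$.

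\subsection{The reduced running cost}

Let $\beta:=(A^j)_{j\in\I}$, which takes values in $\R^q$ with $q:=n(l+1)$. The matrix $\beta_v$ is block diagonal, and $\beta_v\beta_v^\top\ge\lambda_0I_q$. For $p=(p^j)_{j\in\I}\in\R^q$, put
\[
\Lambda(t,x,m,v,p):=f(t,x,m,v)-p\cdot\beta(t,x,m,v).
\]
We call $(v,p)$ \emph{stationary} at $(t,x,m)$ if $\Lambda_v=0$ there.

\begin{lemma}\label{lem:fibre}
(i) Every stationary pair satisfies $|p^j|\le\kappa w^j$ for $j\in\I$.

(ii) For each $(t,x,m)$ and $a\in\R^q$, there is exactly one stationary pair $(\hat v,\hat p)$ with $\beta(t,x,m,\hat v)=a$. The point $\hat v$ is the unique minimizer in
\[
\ell(t,x,m,a):=\min\{f(t,x,m,v):\ \beta(t,x,m,v)=a\}.
\]
The map $(t,x,m,a)\mapsto(\hat v,\hat p)$ is continuous with linear growth.
\end{lemma}

\begin{proof}
We have $\sqrt{\lambda_0}\,|p^j|\le|(A^j_{v^j})^\top p^j|=|f_{v^j}|\le Lw^j$ and $\sqrt{\lambda_0}\le L$. This gives (i).

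Fix $(t,x,m)$ and omit it from the notation. The differential equation
\[
\dot v=\beta_v^\top(\beta_v\beta_v^\top)^{-1}(v)\,(a-\beta(0)),\qquad v(0)=0,
\]
has a continuous right side bounded by $\lambda_0^{-1/2}|a-\beta(0)|$, so it has a solution on $[0,1]$. Along it $\frac{d}{d\tau}\beta(v(\tau))=a-\beta(0)$. Hence the closed set $\{\beta=a\}$ contains the point $v(1)$, whose norm is at most $C(1+|x|+|m|_2+|a|)$. Since $f(v)\ge f(0)+f_v(0)\cdot v+\lambda_v|v|^2$ and $f$ has quadratic growth, $f$ has a minimizer on this set, with a bound of the same form. By Lagrange's rule it belongs to a stationary pair.

For any stationary $(v,p)$ and any $v'$, part (i), (H3) and the last line of \eqref{lip} give
\begin{equation}\label{pointwise}
\Lambda(v',p)-\Lambda(v,p)\ge\big(\lambda_v-\tfrac12\kappa L_2\big)|v'-v|^2.
\end{equation}
So $v$ is the only minimizer of $f$ on $\{\beta=\beta(v)\}$. It determines $p$, because $\beta_v^\top$ is injective. Finally, $(\hat v,\hat p)$ has linear growth by (i) and has a closed graph, so it is continuous.
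\end{proof}

In particular, $\ell$ is continuous with quadratic growth. For square-integrable $Z=(X,a)$ with values in $\R^{n+q}$, define
\[
\bF(t,Z):=\E\,\ell(t,X,\law(X),a),\qquad\bG(X):=\E\,g(X,\law(X)).
\]
Let $\rho\in\Pt(\R^{n+q})$ have first marginal $m$. For $z=(x,a)$, write $\omega(z):=(t,x,m,\hat v,\hat p)$, where $(\hat v,\hat p)$ is taken at $(t,x,m,a)$. Put
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(t,\rho,z)&:=\Big(\Lambda_x(\omega(z))+\int\dm\Lambda(\omega(z'))(x)\,\rho(dz'),\ \ \hat p(t,x,m,a)\Big),\\
\Psi(m,x)&:=g_x(x,m)+\int\dm g(x',m)(x)\,m(dx').
\end{aligned}
\end{equation}
Both maps are continuous with linear growth, since their ingredients are.

\begin{proposition}[Convexity]\label{prop:convex}
There is $c>0$ such that, for all $t$ and all square-integrable $Z,Z',X,X'$,
\begin{align}
\bF(t,Z')-\bF(t,Z)&\ge\E\big[\Phi(t,\law(Z),Z)\cdot(Z'-Z)\big]+c\,\|Z'-Z\|_2^2,\label{convF}\\
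\bG(X')-\bG(X)&\ge\E\big[\Psi(\law(X),X)\cdot(X'-X)\big].\label{convG}
\end{align}
\end{proposition}

\begin{proof}
Inequality \eqref{convG} is (H3) combined with Fubini's theorem.

For \eqref{convF}, let $(v,p)$ and $(v',p')$ be the stationary pairs attached to $Z=(X,a)$ and $Z'=(X',a')$. Put $\theta=(t,X,\law(X),v)$ and $\theta'=(t,X',\law(X'),v')$. Let $\Delta$ denote primed minus unprimed quantities, and let $r:=\|\Delta X\|_2$. Consider the Taylor remainders
\[
R^j:=A^j(\theta')-A^j(\theta)-A^j_x(\theta)\Delta X-A^j_{v^j}(\theta)\Delta v^j-\widetilde\E\big[\dm A^j(\theta)(\widetilde X)\,\widetilde{\Delta X}\big],
\]
and define $R_f$ from $f$ in the same way. We have $\Delta a=\beta(\theta')-\beta(\theta)$ and $\Lambda_v(\theta,p)=0$. By Fubini's theorem, therefore,
\begin{equation}\label{identity}
\bF(t,Z')-\bF(t,Z)-\E\big[\Phi(t,\law(Z),Z)\cdot\Delta Z\big]=\E\Big[R_f-\sum_{j\in\I}p^j\cdot R^j\Big].
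\end{equation}
By (H3), $\E R_f\ge(\lambda_x+\lambda_m)r^2+\lambda_v\|\Delta v\|_2^2$. Integrating \eqref{lip} along the segment from $(X,v)$ to $(X',v')$ gives
\[
2w^j|R^j|\le L_0(|\Delta X|+r)^2+L_0r^2+2L_1(|\Delta X|+r)|\Delta v^j|+L_2|\Delta v^j|^2,
\]
with $w^j$ taken at $\theta$. Now use $|p^j|\le\kappa w^j$, take expectations and sum over $j$. Twice the right side of \eqref{identity} is at least
\[
\big(2\lambda_x+2\lambda_m-5(l+1)\kappa L_0\big)r^2-4\sqrt{l+1}\,\kappa L_1\,r\,\|\Delta v\|_2+(2\lambda_v-\kappa L_2)\|\Delta v\|_2^2.
\]
Condition \eqref{condition} says exactly that this quadratic form in $(r,\|\Delta v\|_2)$ is positive definite. Since $\beta$ is Lipschitz, $\|\Delta Z\|_2\le C(r+\|\Delta v\|_2)$, and \eqref{convF} follows.
\end{proof}

\section{Solvability of the control problem}\label{sec:solve}

\subsection{The linear state equation}

Let $\A$ be the Hilbert space of square-integrable predictable $\R^q$-valued processes on $[0,T]$. For $a\in\A$ and $\xi\in L^2_{\F_t}$, consider on $[t,T]$ the linear equation
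\begin{equation}\label{linear}
dX_s=a^0_s\,ds+\sum_{j\in\I\setminus\{0\}}a^j_s\,dB^j_s+\sum_{j\notin\I}\sigma^j(s,X_s,\mu_s)\,dB^j_s+\int_E\gamma(s,X_{s-},\mu_s,e)\,\mathring N(de,ds),
\end{equation}
with $X_t=\xi$ and $\mu_s=\law(X_s)$. Like \eqref{problem}, it has Lipschitz coefficients and hence a unique solution. This solution is $L^2$-continuous in time, and
\begin{equation}\label{apriori}
\E\sup_{t\le r\le s}|X_r|^2\le C\Big(1+\|\xi\|_2^2+\int_t^s\|a_r\|_2^2\,dr\Big).
\end{equation}
The \emph{reduced problem} is to minimize $\int_t^T\bF(s,X_s,a_s)\,ds+\bG(X_T)$.

It is equivalent to \eqref{problem}. A control $v$ yields the control $a_s=\beta(s,X_{s-},\mu_s,v_s)$, which has the same state. Its cost is no larger, and is equal only if $v_s=\hat v(s,X_{s-},\mu_s,a_s)$ almost everywhere. Conversely, this last formula turns any $a$ into a control $v$ with the same state and the same cost. So the two infima agree, and the minimizers correspond one to one.

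We collect the state and the control in the \emph{trajectory}
\[
\bZ=(Z,X_T)\in\K:=L^2([0,T]\times\Omega;\R^{n+q})\times L^2(\Omega;\R^n),\qquad Z_s:=(X_s,a_s)\one_{(t,T]}(s).
\]
Then $\bZ=\bz_t+M_t(\xi,a)$, where $\bz_t$ is the trajectory for $\xi=0$ and $a=0$. The linear map $M_t$ gives the trajectory when $\sigma^j_0$ and $\gamma_0$ are deleted from \eqref{linear}. Let $M^\circ_t$ be the map obtained when the mean field coefficients $\sigma^j_2$ and $\gamma_2$ are deleted too.

These operators are bounded uniformly in $t$. By the usual stability estimate, $\bz_t$, $M_t(\xi,a)$ and $M^\circ_t(\xi,a)$ are continuous in $(t,\xi,a)\in[0,T]\times L^2_{\F_0}\times\A$. Let $M_t^*$ and $M_t^{\circ*}$ be the adjoints of their restrictions to $\R^n\times\A$. Then
\begin{equation}\label{adjoint}
M_t^*\zeta\ \text{ and }\ M_t^{\circ*}\zeta\ \text{ are continuous in }(t,\zeta)\in[0,T]\times\K.
\end{equation}
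For the finite-dimensional component this is clear. For the other, note that $M_t(0,a)=M_0(0,\one_{(t,T]}a)$, so the $\A$-component of $M_t^*\zeta$ is $\one_{(t,T]}$ times that of $M_0^*\zeta$. The same holds for $M^\circ_t$.

The next lemma is proved in Appendix~\ref{app:proj}.

\begin{lemma}\label{lem:proj}
Let $\xi\in L^2_{\F_t}$, and let $\G_s$ be generated by $\xi$ and the increments of $(B,N)$ on $(t,s]$. For each $a\in\A$ there is a $(\G_s)$-predictable $\bar a\in\A$, vanishing on $[0,t]$, such that
\[
\E[M_t(\xi,a)\mid\G_T]=M_t(\xi,\bar a),\qquad\E[M^\circ_t(\xi,a)\mid\G_T]=M^\circ_t(\xi,\bar a).
\]
\end{lemma}

\subsection{Optimal control and dynamic programming}

On $\K$, define $\C(\bZ):=\int_0^T\bF(s,Z_s)\,ds+\bG(X_T)$. By Proposition~\ref{prop:convex} and (F1), $\C$ is convex and $C^1$, with
\[
\nabla\C(\bZ)=\big(\Phi(\cdot,\law(Z_\cdot),Z_\cdot),\ \Psi(\law(X_T),X_T)\big).
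\]
The continuity of this map, which (F1) requires, follows from linear growth and dominated convergence along subsequences. Put
\[
\sJ(t,\xi,a):=\C\big(\bz_t+M_t(\xi,a)\big)-\int_0^t\bF(s,0)\,ds+c\,\|\one_{[0,t]}a\|^2.
\]
The first two terms are the cost of the reduced problem. The last one forces a minimizer to vanish before $t$, which lets us use one control space for all initial times.

\begin{theorem}\label{thm:solve}
Assume (H1)--(H3), and let $\xi\in L^2_{\F_t}$ have law $\mu$.
\begin{itemize}
\item[(i)] The functional $\sJ(t,\xi,\cdot)$ has a unique minimizer $a^{t,\xi}$. Hence Problem \eqref{problem} has a unique optimal control.
\item[(ii)] The minimum $V(t,\mu)$ depends only on $(t,\mu)$. So does the joint law of the optimal trajectory and the increments of $(B,N)$ after $t$.
\item[(iii)] We have $\|a^{t,\xi}\|\le C(1+\|\xi\|_2)$, and $a^{t,\xi}$ is continuous on $[0,T]\times L^2_{\F_0}$. The function $V$ is continuous.
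\item[(iv)] For $s\in[t,T]$ and $a\in\A$, with equality if $a=a^{t,\xi}$,
\begin{equation}\label{DPP}
V(t,\mu)\le\int_t^s\bF(r,X_r,a_r)\,dr+V(s,\mu_s).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{convF} and \eqref{convG}, $\sJ(t,\xi,\cdot)-c\|\cdot\|^2$ is convex, so (F2) applies.

(ii) Apply Lemma~\ref{lem:proj} to $a=a^{t,\xi}$, and let $\bZ$ and $\bar\bZ$ be the trajectories of $a$ and $\bar a$. Then $\bar\bZ=\E[\bZ\mid\G_T]$. The gradient $\nabla\C(\bar\bZ)$ is $\G_T$-measurable, hence orthogonal to $\bZ-\bar\bZ$. Thus $\C(\bZ)\ge\C(\bar\bZ)$, and $a=\bar a$ by uniqueness. So we may restrict the problem to controls that are functions of $\xi$ and of the increments after $t$. The restricted problem is determined by the joint law of these variables, which depends only on $(t,\mu)$.

(iii) Inequality \eqref{residual} at $a=0$ gives the bound. It also gives
\[
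2c\,\|a^{t,\xi}-a^{t',\xi'}\|\le\|\nabla_a\sJ(t',\xi',a^{t,\xi})\|,
\]
and by \eqref{adjoint} the right side tends to $\|\nabla_a\sJ(t,\xi,a^{t,\xi})\|=0$ as $(t',\xi')\to(t,\xi)$. Hence $V(t,\law(\xi))=\sJ(t,\xi,a^{t,\xi})$ is continuous too.

(iv) Keep $a$ up to time $s$ and minimize over its values after $s$. By (ii), applied to $X_s\in L^2_{\F_s}$, the minimum is the right side of \eqref{DPP}.
\end{proof}

\section{Regularity of the value function}\label{sec:reg}

We now add a second order assumption, which is part of (A1') and (A2') in \cite{BHTY}.

\medskip\noindent\textbf{(H4)} The second derivatives of $A^j$, $f$ and $g$ in $(x,v)$, and the derivatives $D_y\dm A^j$, $D_y\dm f$ and $D_y\dm g$, exist and are continuous in all their arguments.

\begin{lemma}\label{lem:C2}
Under (H1)--(H4), $D_z\Phi(t,\rho,z)$ and $D_x\Psi(m,x)$ exist, are symmetric, and are continuous in all their arguments. Moreover
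\[
2c\,I\le D_z\Phi\le CI,\qquad0\le D_x\Psi\le CI.
\]
The function $\ell$ is $C^2$ in $(x,a)$, with $\ell_a=\hat p$ and $\ell_{aa}\ge2c\,I$.
\end{lemma}

\begin{proof}
At a stationary pair, the second derivatives of $\Lambda$ in $(x,v)$ and the derivative $D_y\dm\Lambda$ are bounded by a constant. Indeed, those of $A^j$ are at most $C/w^j$ by \eqref{lip}, while $|p^j|\le\kappa w^j$. Also $\Lambda_{vv}\ge(2\lambda_v-\kappa L_2)I$ by \eqref{pointwise}.

Fix $(t,m)$. The linearization of the system $\Lambda_v=0$, $\beta=a$ is
\[
\Lambda_{vv}\dot v-\beta_v^\top\dot p=-\Lambda_{vx}\dot x,\qquad\beta_v\dot v=\dot a-\beta_x\dot x.
\]
It is uniformly invertible in $(\dot v,\dot p)$, because $\Lambda_{vv}$ and $\beta_v\Lambda_{vv}^{-1}\beta_v^\top$ are uniformly positive definite. By the implicit function theorem, $(\hat v,\hat p)$ is $C^1$ in $z=(x,a)$, with a derivative that is bounded and continuous in $(t,m,z)$. Differentiating $\ell=\Lambda(\omega(z))+\hat p\cdot a$ gives $D_z\ell=(\Lambda_x(\omega(z)),\hat p)$. By \eqref{Phi}, $D_z\Phi$ is therefore $D^2_z\ell$, with $\int D_y^2\frac{d\Lambda}{d\nu}(\omega(z'))(x)\,\rho(dz')$ added to the $xx$-block. This matrix is symmetric, bounded and continuous.

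For the lower bound, take $Z_0$ of law $\rho$ and an independent event of probability $\epsilon$. Let $Z=z$ and $Z'=z'$ on this event, and $Z=Z'=Z_0$ elsewhere. Add \eqref{convF} to the same inequality with $Z$ and $Z'$ exchanged, divide by $\epsilon$, and let $\epsilon\to0$. Both laws tend to $\rho$, so
\[
\big(\Phi(t,\rho,z')-\Phi(t,\rho,z)\big)\cdot(z'-z)\ge2c\,|z'-z|^2.
\]
The matrix $\ell_{aa}$ is the $aa$-block of $D_z\Phi$. The map $\Psi$ is treated in the same way, using \eqref{convG}.
\end{proof}

The second derivative of $\frac{dV}{d\nu}$ will come from the following lemma.

\begin{lemma}\label{lem:min}
Let $\sj_\vartheta(y,a)$ be $C^1$ functionals on $\R^n\times\A$, indexed by the points $\vartheta$ of a metric space. Suppose that $\nabla\sj_\vartheta$ has a self-adjoint G\^ateaux derivative $S=S_\vartheta(y,a)$ with
\[
2c\,\|a'\|^2\le\langle S(y',a'),(y',a')\rangle\le C(|y'|^2+\|a'\|^2).
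\]
Suppose also that $\nabla\sj_\vartheta(y,a)$, and $S_\vartheta(y,a)(y',a')$ for each fixed $(y',a')$, are continuous in $(\vartheta,y,a)$. Then $U_\vartheta(y):=\min_a\sj_\vartheta(y,a)$ is $C^2$ in $y$. The derivatives $D_yU$ and $D_y^2U$ are continuous in $(\vartheta,y)$, and $0\le D_y^2U\le CI$.
\end{lemma}

\begin{proof}
Each $\sj_\vartheta$ is convex with a Lipschitz gradient, and (F2) gives a minimizer $\hat a(\vartheta,y)$. By \eqref{residual} it is continuous, as in Theorem~\ref{thm:solve}(iii). The vector $\nabla_y\sj_\vartheta(y,\hat a)$ is a subgradient of $U_\vartheta$ at $y$, and it is continuous. So it equals $D_yU$, by (F1).

Fix $y'\in\R^n$ and take $S$ at $(y,\hat a(\vartheta,y))$. Let $\dot a$ minimize $a'\mapsto\frac12\langle S(y',a'),(y',a')\rangle$, so that the $\A$-component of $S(y',\dot a)$ is zero. By \eqref{residual} for this quadratic functional, $\dot a$ is continuous in $(\vartheta,y)$, and hence so is $S(y',\dot a)$. Now
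\[
\nabla\sj_\vartheta(y+\epsilon y',\hat a+\epsilon\dot a)=\nabla\sj_\vartheta(y,\hat a)+\epsilon S(y',\dot a)+o(\epsilon).
\]
The $\A$-component of the right side is $o(\epsilon)$. By \eqref{residual} once more, $\hat a(\vartheta,y+\epsilon y')=\hat a+\epsilon\dot a+o(\epsilon)$. Since $\nabla\sj_\vartheta$ is Lipschitz, the $\R^n$-component now shows that the derivative of $D_yU$ in the direction $y'$ is the $\R^n$-component of $S(y',\dot a)$. This is continuous, and
\[
y'\cdot D_y^2U\,y'=\min_{a'}\langle S(y',a'),(y',a')\rangle\in[0,C|y'|^2].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:reg}
Under (H1)--(H4), the value function $V$ is regular, and $D_y^2\frac{dV}{d\nu}\ge0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the problem in a frozen mean field.} Let $\vartheta=(t,\xi)\in[0,T]\times L^2_{\F_0}$ and $\mu=\law(\xi)$. Let $a^*=a^{t,\xi}$, let $\bZ^*=(Z^*,X^*_T)$ be its trajectory, and put $\zeta:=\nabla\C(\bZ^*)$. All three are continuous in $\vartheta$. By Lemma~\ref{lem:C2}, $\Phi(s,\rho,\cdot)$ and $\Psi(m,\cdot)$ are the gradients of convex functions $\phi(s,\rho,\cdot)$ and $\psi(m,\cdot)$ which vanish at the origin. On $\K$, define
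\[
\C_\vartheta(\bZ):=\E\Big[\int_0^T\phi(s,\law(Z^*_s),Z_s)\,ds+\psi(\law(X^*_T),X_T)\Big].
\]
Then $\nabla\C_\vartheta(\bZ^*)=\zeta$.

Let $K_t:=M_t-M_t^\circ$. If $\eta$ and all the $a_s$ are centred, then so is the state in $M_t(\eta,a)$. The mean field terms then vanish, and $K_t(\eta,a)=0$. By linearity, $K_t(\eta,a)=K_t(\E\eta,\E a)$ in general. Thus $K_t(\eta,a)$ is a function of the increments of $(B,N)$ after $t$, and
\begin{equation}\label{price}
\langle\zeta,K_t(\eta,a)\rangle=\E\Big[\pi\cdot\eta+\int_t^T\pi_s\cdot a_s\,ds\Big]
\end{equation}
for a deterministic vector $\pi$ and a deterministic square-integrable function $(\pi_s)$. On $L^2_{\F_0}\times\A$, define the convex functional
\[
\sj_\vartheta(\eta,a):=\C_\vartheta\big(\bz_t+K_t(\xi,a^*)+M_t^\circ(\eta,a)\big)+\langle\zeta,K_t(\eta,a)\rangle+c\,\|\one_{[0,t]}a\|^2.
\]
By Theorem~\ref{thm:solve}(ii), it depends on $\xi$ only through $\mu$. Put $U(t,\mu,y):=\min_a\sj_\vartheta(y,a)$ for $y\in\R^n$.

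On $\R^n\times\A$, with the derivatives of $\C_\vartheta$ taken at the argument above,
\[
\nabla\sj_\vartheta(y,a)=M_t^{\circ*}\nabla\C_\vartheta+(M_t^*-M_t^{\circ*})\zeta+2c\,(0,\one_{[0,t]}a),\qquad
S=M_t^{\circ*}\,\nabla^2\C_\vartheta\,M_t^\circ+2c\,(0\oplus\one_{[0,t]}).
\]
Here $\nabla\C_\vartheta$ is obtained by composing with $\Phi$ and $\Psi$, and $\nabla^2\C_\vartheta$ is multiplication by the bounded matrices $D_z\Phi$ and $D_x\Psi$. The bounds on $S$ in Lemma~\ref{lem:min} follow from Lemma~\ref{lem:C2}, since $M_t^\circ(y',a')$ has $\one_{(t,T]}a'$ as a component. The continuity hypotheses follow from Lemma~\ref{lem:C2}, \eqref{adjoint} and dominated convergence along subsequences. So $D_yU$ and $D_y^2U$ are continuous in $(t,\mu,y)$, and $0\le D_y^2U\le CI$.

\smallskip
\emph{Step 2: random initial points.} We claim that
\begin{equation}\label{local}
u(\eta):=\min_a\sj_\vartheta(\eta,a)=\E\,U(t,\mu,\eta)\qquad\text{for all }\eta\in L^2_{\F_0}.
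\end{equation}
The left side is convex and locally bounded above, so both sides are continuous in $\eta$. It is thus enough to take $\eta=\sum_iy_i\one_{\Omega_i}$, with a finite $\F_0$-measurable partition $(\Omega_i)$.

By \eqref{price}, $\sj_\vartheta(\eta,a)$ is the expectation of a pathwise cost $\Xi(\eta,a)$. Since $M^\circ_t$ contains no mean field term, the values of $\Xi(\eta,a)$ on $\Omega_i$ depend only on those of $(\eta,a)$ on $\Omega_i$. Let $a_i$ minimize $\sj_\vartheta(y_i,\cdot)$. It also minimizes $\E[\one_{\Omega_i}\Xi(y_i,\cdot)]$, since otherwise we could improve it on $\Omega_i$. Hence $u(\eta)=\sum_i\E[\one_{\Omega_i}\Xi(y_i,a_i)]$. By Lemma~\ref{lem:proj} for the constant $y_i$ and Jensen's inequality, $a_i=\bar a_i$. So $\Xi(y_i,a_i)$ is a function of the increments after $t$, and is independent of $\Omega_i$. This proves \eqref{local}.

\smallskip
\emph{Step 3: the gradient of $V$.} At $(\xi,a^*)$, the argument of $\C_\vartheta$ is $\bZ^*$. Therefore $\sj_\vartheta$ and $\sJ(t,\cdot,\cdot)$ have the same derivative there, namely $(\eta,a)\mapsto\langle\zeta,M_t(\eta,a)\rangle$. It vanishes for $\eta=0$ because $a^*$ is optimal. So it equals $\E[P\cdot\eta]$ for some $P\in L^2_{\F_0}$, with $\|P\|_2\le C\|\zeta\|\le C(1+|\mu|_2)$.

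Both functionals are convex, so $P$ is a subgradient at $\xi$ of $u$ and also of $V(t,\law(\cdot))$. By \eqref{local}, $P=D_yU(t,\mu,\xi)$. Consequently
\[
|D_yU(t,\mu,y)|\le\|P\|_2+C\|y-\xi\|_2\le C(1+|y|+|\mu|_2).
\]
The map $\xi\mapsto D_yU(t,\law(\xi),\xi)$ is thus continuous on $L^2_{\F_0}$. By (F1), it is the gradient of $\xi\mapsto V(t,\law(\xi))$.

\smallskip
\emph{Step 4: the linear functional derivative.} Take $\xi,\xi'\in L^2_{\F_0}$ of laws $\mu,\mu'$, and events $\Omega_\epsilon\in\F_0$ of probability $\epsilon$ which are independent of $(\xi,\xi')$. Let $\mu^{\epsilon,\tau}$ be the law of $\xi+\tau\one_{\Omega_\epsilon}(\xi'-\xi)$. Then $\mu^{\epsilon,1}=(1-\epsilon)\mu+\epsilon\mu'$, and Step 3 gives
\[
\frac{V(t,\mu^{\epsilon,1})-V(t,\mu)}{\epsilon}=\int_0^1\E\big[D_yU\big(t,\mu^{\epsilon,\tau},\xi+\tau(\xi'-\xi)\big)\cdot(\xi'-\xi)\big]\,d\tau.
\]
As $\epsilon\to0$, we have $\mu^{\epsilon,\tau}\to\mu$, and the right side tends to $\int U(t,\mu,\cdot)\,d(\mu'-\mu)$. Hence $\frac{dV}{d\nu}(t,\mu)(y)=U(t,\mu,y)-U(t,\mu,0)$, which has all the required properties.
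\end{proof}

\section{HJB integro-partial differential equation}\label{sec:HJB}

Let $\mathcal A^a_{t,m}$ be the generator of \eqref{linear}:
\begin{align*}
\mathcal A^a_{t,m}k(x):={}&a^0\cdot Dk(x)+\frac12\sum_{j\in\I\setminus\{0\}}a^j\cdot D^2k(x)\,a^j+\frac12\sum_{j\notin\I}\sigma^j\cdot D^2k(x)\,\sigma^j\\
&+\int_E\int_0^1(1-\tau)\,\gamma\cdot D^2k(x+\tau\gamma)\,\gamma\,d\tau\,\lambda(de).
\end{align*}
The following form of It\^o's formula is known \cite{GPW,TTZ}. A proof in our setting is given in Appendix~\ref{app:ito}.

\begin{lemma}\label{lem:ito}
Let $W$ be regular with a continuous derivative $\partial_tW$, and let $X$ solve \eqref{linear}. Then, for $s\in[t,T]$,
\[
W(s,\mu_s)-W(t,\mu_t)=\int_t^s\Big(\partial_tW(r,\mu_r)+\E\Big[\mathcal A^{a_r}_{r,\mu_r}\frac{dW}{d\nu}(r,\mu_r)(X_r)\Big]\Big)dr.
\]
\end{lemma}

Let $W$ be regular, and suppose that $l=0$ or $D_y^2\frac{dW}{d\nu}\ge0$. Define
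\[
h_W(s,r,x,m,a):=\ell(r,x,m,a)+\mathcal A^a_{r,m}\frac{dW}{d\nu}(s,m)(x),\qquad H_W:=\min_ah_W.
\]
By \eqref{bounds} and the $L^2(\lambda)$-continuity of $\gamma$, the function $h_W$ is continuous with quadratic growth. By Lemma~\ref{lem:C2}, $D_a^2h_W\ge2c\,I$. So it has a unique minimizer $\alpha_W(s,r,x,m)$, and \eqref{residual} at $a=0$ gives a constant $C_W>0$ with
\begin{equation}\label{feedback}
|\alpha_W(s,r,x,m)|\le C_W(1+|x|+|m|_2).
\end{equation}
It follows that $\alpha_W$ is continuous, and that $H_W$ is continuous with quadratic growth. The Hamiltonian $\mathcal H$ depends on $v$ only through $\beta$ and $f$. By the definition of $\ell$, the first line of \eqref{HJB} for $W$ therefore reads
\begin{equation}\label{HJB2}
\partial_tW(t,\mu)+\int H_W(t,t,x,\mu)\,\mu(dx)=0.
\end{equation}

\begin{theorem}\label{thm:main}
Under (H1)--(H4), the value function $V$ is a classical solution of \eqref{HJB}. If $\sigma$ does not depend on the control, that is if $l=0$, then $V$ is the only classical solution. If $l>0$, it is the only classical solution $W$ with $D_y^2\frac{dW}{d\nu}\ge0$.
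\end{theorem}

\begin{proof}
\emph{Existence.} The terminal condition is clear, and $V$ is regular with $D_y^2\frac{dV}{d\nu}\ge0$ by Theorem~\ref{thm:reg}. Let $t<s\le T$, and let $\xi\in L^2_{\F_t}$ have law $\mu$. Apply Lemma~\ref{lem:ito} to the time-independent function $V(s,\cdot)$, and insert the result in \eqref{DPP}. This gives
\[
\frac{V(t,\mu)-V(s,\mu)}{s-t}\le\frac1{s-t}\int_t^s\E\,h_V(s,r,X_r,\mu_r,a_r)\,dr
\]
for every control, with equality for $a^{t,\xi}$.

Let $s\downarrow t$, and recall that $X_r\to\xi$ in $L^2$ as $r\downarrow t$. The constant control $a_r=\alpha_V(t,t,\xi,\mu)$ shows that the upper limit of the left side is at most $\E H_V(t,t,\xi,\mu)$. The control $a^{t,\xi}$ and the inequality $h_V\ge H_V$ show that the lower limit is at least this number. So the continuous function $V(\cdot,\mu)$ has the right derivative $-\int H_V(t,t,x,\mu)\,\mu(dx)$, which is continuous in $(t,\mu)$. Hence $V$ is $C^1$ in $t$ and satisfies \eqref{HJB2}.

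\smallskip
\emph{Uniqueness.} Let $W$ be a classical solution in the stated class, and fix $(t,\xi)$ with $\law(\xi)=\mu$. For a control $a$ on $(t,s]$, put
\[
\Gamma(s,a):=\int_t^s\bF(r,X_r,a_r)\,dr+W(s,\mu_s)-W(t,\mu).
\]
By Lemma~\ref{lem:ito} and \eqref{HJB2},
\begin{equation}\label{defect}
\Gamma(s,a)=\int_t^s\E\big[h_W(r,r,X_r,\mu_r,a_r)-H_W(r,r,X_r,\mu_r)\big]\,dr\ge0.
\end{equation}
Taking $s=T$ gives $W\le V$.

For the converse, fix $\epsilon>0$. Consider the pairs $(s,a)$ such that
\[
\Gamma(s,a)\le\epsilon(s-t),\qquad\|a_r\|_2\le3C_W(1+\|X_r\|_2)\ \text{ for almost every }r\in(t,s],
\]
ordered by extension. The empty control, with $s=t$, is such a pair. By \eqref{apriori} and Gr\"onwall's lemma, $\|a_r\|_2$ is bounded by a constant common to all pairs. The controls of a chain can therefore be glued into a square-integrable control, which satisfies both conditions because $\Gamma$ is continuous in $s$. By Zorn's lemma there is a maximal pair $(s,a)$.

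Suppose that $s<T$, and continue $a$ after $s$ by the constant control $\alpha_W(s,s,X_s,\mu_s)$. The integrand in \eqref{defect} tends to $0$ as $r\downarrow s$. By \eqref{feedback}, the norm of the new control is at most $2C_W(1+\|X_s\|_2)$. So both conditions persist for a short time, which contradicts maximality. Thus $s=T$, and $V(t,\mu)-W(t,\mu)\le\Gamma(T,a)\le\epsilon T$. Since $\epsilon$ is arbitrary, $W=V$.
\end{proof}

\section{Summary and an open question}

Theorem~\ref{thm:solve} recovers the solvability of the control problem \cite[Theorem 4.2]{BHTY}, and Theorem~\ref{thm:main} with $l=0$ recovers the main theorem \cite[Theorem 6.2]{BHTY}. The FBSDEs and the second linear functional derivative of $V$, which \cite{BHTY} studies on the way, enter neither statement and are not treated here.

For $l>0$, the condition $D_y^2\frac{dW}{d\nu}\ge0$ serves only to give a minimizer with the growth \eqref{feedback}. We do not know whether uniqueness holds in that case without such a condition.

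\appendix

\section{Proof of Lemma~\ref{lem:proj}}\label{app:proj}

Let $\chi=\eta\one_{(r,r']}$, where $t\le r<r'$ and $\eta$ is bounded and $\F_r$-measurable. Put $\bar\chi:=\E[\eta\mid\G_r]\one_{(r,r']}$. The field $\G_T$ is generated by $\G_r$ and the increments after $r$, and these increments are independent of $\F_r$. Hence $\E[\eta\mid\G_T]=\E[\eta\mid\G_r]$, and so
\[
\bar\chi_s=\E[\chi_s\mid\G_T],\qquad\E\Big[\int_t^s\chi\,dY\,\Big|\,\G_T\Big]=\int_t^s\bar\chi\,dY
\]
for $Y_s=s$, for $Y_s=B^j_s$, and for $Y_s=\mathring N(E'\times(0,s])$ with $E'\subset E$ measurable. By linearity and the It\^o isometry, $\chi\mapsto\bar\chi$ extends to all square-integrable predictable integrands, including those depending on $e$. The process $\bar\chi$ is $(\G_s)$-predictable, and both identities remain true, the first for almost every $s$.

Now condition on $\G_T$ the equation that defines $M_t$ or $M_t^\circ$. Its coefficients are deterministic and linear, and conditioning preserves means. So $\E[X_s\mid\G_T]$ solves the same equation with the control $\bar a$, and the lemma follows by uniqueness.\qed

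\section{Proof of Lemma~\ref{lem:ito}}\label{app:ito}

First let $k\in C^2(\R^n)$ have a bounded Hessian. The classical It\^o formula gives
\begin{equation}\label{dynkin}
\E\big[k(X_{r'})-k(X_r)\big]=\int_r^{r'}\E\big[\mathcal A^{a_u}_{u,\mu_u}k(X_u)\big]\,du.
\end{equation}
To see that the local martingale terms have mean zero, note that $\sup_u|Dk(X_u)|\in L^2$ by \eqref{apriori}. The terms containing $Dk$ are thus martingales, by the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. The remaining jump integrand is $O(|\gamma|^2)$, which is integrable against the compensator.

Take a partition $(r_i)$ of $[t,s]$. Put $m^{i,\tau}:=(1-\tau)\mu_{r_i}+\tau\mu_{r_{i+1}}$ and $k^{i,\tau}:=\frac{dW}{d\nu}(r_i,m^{i,\tau})$. By the definition of the linear functional derivative,
\[
W(r_{i+1},\mu_{r_{i+1}})-W(r_i,\mu_{r_i})=\int_{r_i}^{r_{i+1}}\partial_tW(u,\mu_{r_{i+1}})\,du+\int_0^1\E\big[k^{i,\tau}(X_{r_{i+1}})-k^{i,\tau}(X_{r_i})\big]\,d\tau.
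\]
Apply \eqref{dynkin} to each $k^{i,\tau}$, sum over $i$, and let the mesh tend to zero. Since $u\mapsto\mu_u$ is continuous, $m^{i,\tau}\to\mu_u$ for the interval containing $u$. The integrands converge, by the continuity of the derivatives of $W$. By \eqref{bounds} they are dominated by $C(1+|X_u|^2+|a_u|^2)$. The terms in $\partial_tW$ converge by uniform continuity on compact sets. This proves the lemma.\qed

\end{document}
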